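\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dlog}{d\log}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algorithm}[thm]{Algorithm}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Wilson loop diagrams and transversal positroids:\\ canonical forms, denominators, and boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwala, Fryer and Yeats proved that the denominator of the integrand of a Wilson loop diagram is the radical of the product of its Grassmann necklace minors. We show that the integrand is the canonical form of the positroid variety, and we find the exact range in which both statements hold. We give a residue formula for the canonical form of every positroid variety, and evaluate it as a ratio of minors in every minimal presentation of a transversal positroid. This ratio is the reciprocal of the radical precisely for noncrossing presentations, apart from an exception involving two-element sets which we also determine. For Wilson loop diagrams we obtain a bijective parametrization of the whole positroid cell, and we identify the codimension one boundaries that the denominator misses.
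\end{abstract}

\section{Introduction}

Tree level amplitudes in planar SYM $N=4$ theory can be written as sums over Wilson loop diagrams. A diagram $W$ with $k$ propagators and $n$ vertices comes with a $k\times n$ matrix $C(W)$, having four independent variables in each row, and with a form $\Omega(W)=dx/R(W)$ prescribed by the Feynman rules. Agarwala and Marin-Amat \cite{AMA} showed that the matroid of $C(W)$ is a positroid. Agarwala, Fryer and Yeats \cite{AFY} computed its Grassmann necklace and showed that its cell has dimension $3k$. They then proved that $R(W)$ is the product of the distinct irreducible factors of the necklace minors of $C(W)$ \cite[Theorem 5.4]{AFY}.

These questions make sense for any matrix of independent variables and zeros, that is, for any presentation of a transversal matroid. Marcott \cite{Mar} showed that when the matroid is a positroid, such a matrix parametrizes a dense subset of the positroid variety, with no redundant parameters beyond row scalings exactly when the presentation is minimal. He also showed that noncrossing minimal presentations give positroids. Machacek and Nasr \cite{MN} found transversal positroids with no such presentation. Agarwala and Marcott \cite{AM} defined the radical $R$ of the product of the necklace minors for every minimal presentation, and showed that its zeros map to the boundary. For Wilson loop diagrams they found that some codimension one boundaries are missed, and characterized these in part. Agarwala, Delaney and Yeats \cite{ADY} extended the necklace algorithm to generalized diagrams and gave moves producing all boundaries when $k\leq 2$.

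A positroid variety also carries a canonical form \cite{book,Lam,ABL}, which the zeros of the necklace minors do not by themselves describe in the coordinates $x$. A parametrization can contract divisors, so a factor of $R$ need not be a pole and the form can acquire a numerator. In this paper we compute the canonical form $\rho\,dx$ in \emph{every} minimal presentation of a positroid. The answer is
\[
\rho=\pm\frac{D_1\cdots D_k}{E_1\cdots E_n}
\]
for explicit minors $D_j$ and $E_b$. We then determine exactly when $\rho=\pm1/R$. If no row has exactly two entries, this happens if and only if the presentation is noncrossing, and then $R$ has a closed form extending that of $R(W)$. We settle the case of two-element rows as well. Wilson loop diagrams are noncrossing, so $\Omega(W)$ is the canonical form, and the theorem of \cite{AFY} is one instance of this classification.

Several ingredients come from earlier work. Our necklace algorithm is that of \cite{AFY}, transferred to noncrossing presentations and given a different proof. The induction behind the residue formula uses BCFW bridges \cite{book,Lam}. The view of $\Omega(W)$ as the logarithmic form of a region cut out by ordered inequalities, for some choice of signs, is familiar from Heslop and Stewart \cite{HS}. We show that for one choice this region is exactly the positroid cell. Determinantal formulas for a different family of forms, the nonplanar on-shell forms with $k=2$, are proved in \cite{LPST}.

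\subsection{Roadmap}

Section~\ref{sec:background} collects the facts we need about positroid varieties and presentations.

In Section~\ref{sec:residue} we write the canonical form of an arbitrary positroid variety as a residue with the necklace minors in its denominator (Theorem~\ref{thm:residue}). In Section~\ref{sec:formula} we evaluate this residue in a minimal presentation (Theorem~\ref{thm:formula}).

In Section~\ref{sec:noncrossing} we factor the necklace minors of a noncrossing presentation and prove $\rho=\pm1/R$ (Theorem~\ref{thm:chains}), with Wilson loop diagrams as a special case (Corollary~\ref{cor:WLD}). Section~\ref{sec:converse} completes the classification (Theorem~\ref{thm:classification}).

In Section~\ref{sec:cells} we show that a noncrossing presentation parametrizes its entire positroid cell, with no exceptional set of measure zero (Theorems~\ref{thm:cell} and~\ref{thm:chamber}). We use this to characterize the boundaries missed by $R(W)$ (Theorem~\ref{thm:facets}).

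\section{Background}\label{sec:background}

We arrange $[n]=\{1,\dots,n\}$ counterclockwise on a circle and read intervals of integers modulo $n$. The \textbf{gaps} of a nonempty set $S\subseteq[n]$ are the open intervals, possibly empty, between cyclically consecutive elements of $S$. All identities between forms are up to sign.

\subsection{Positroid varieties and their canonical forms}

Let $C$ be a $k\times n$ matrix of rank $k$, with columns $c_b=c_{b+n}$ and maximal minors $\Delta_I$. Its \textbf{bounded affine permutation} is
\[
f(b)=\min\{y\geq b \mid c_b\in\spn(c_{b+1},\dots,c_y)\}.
\]
The \textbf{Grassmann necklace} term $I_b$ is the basis obtained by scanning $c_b,c_{b+1},\dots$ and keeping each column not spanned by the earlier ones. If $b\in I_b$ then $I_{b+1}=(I_b\setminus b)\cup f(b)$. Put
\[
L_b=\spn(c_b,\dots,c_{f(b)}),\qquad J_b=I_b\cap[b,f(b)),
\]
so that $J_b$ indexes a basis of $L_b$. Let $w_b$ be the linear relation $\sum_y w_b(y)c_y=0$ supported on $J_b\cup f(b)$ with $w_b(f(b))=1$.

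By the minimality of $f(b)$, no relation on $[b,f(b))$ involves $c_b$, and $w_b(b)\ne0$. Eliminating first coefficients one at a time shows that \emph{the relations on an interval have as a basis the $w_b$ with $[b,f(b)]$ inside that interval}. The corresponding indices $f(b)$ are the columns of the interval that are spanned by earlier ones.

Let $\Pi_f^\circ$ be the set of points of the complex Grassmannian with permutation $f$, let $\Pi_f$ be its closure, and let $\Sigma_f$ be the totally nonnegative part of $\Pi_f^\circ$. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{Pos,KLS} The variety $\Pi_f^\circ$ is smooth and irreducible of codimension $\sum_{b=1}^n(k-\dim L_b)$. It is the locus in $\Pi_f$ where all $\Delta_{I_b}$ are nonzero. The set $\Sigma_f$ is a Zariski dense cell, and all its points have the generic matroid of $\Pi_f$. These matroids are the positroids. Each component of $\Pi_f\setminus\Pi_f^\circ$ is a codimension one variety $\Pi_g$, where $g$ differs from $f$ by an affine transposition, and $\Sigma_g\subseteq\overline{\Sigma_f}$.

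\item[(F2)] \cite{Pos}, \cite[Section 13]{Lam} A reduced plabic graph gives birational coordinates $t_1,\dots,t_d$ on $\Pi_f$ in which the Pl\"ucker coordinates are, up to a common factor, Laurent polynomials with nonnegative coefficients. The \textbf{canonical form} $\omega_f=\dlog t_1\wedge\dots\wedge\dlog t_d$ is independent of the graph up to sign.

\item[(F3)] \cite[Sections 7 and 13]{Lam} Suppose $f(i)>f(i+1)$, and let $f'$ be obtained by exchanging these two values periodically. Replacing $c_{i+1}$ by $c_{i+1}+tc_i$ defines a birational map from $\Pi_f\times\C^*$ to $\Pi_{f'}$ which pulls $\omega_{f'}$ back to $\pm\omega_f\wedge\dlog t$.

\item[(F4)] \cite{MS}, see also \cite{GL}. Suppose no column is zero, and let $\tau_b$ be the linear functional equal to $1$ on $c_b$ and to $0$ on the other columns of $I_b$. The \textbf{twist} $C\mapsto(\tau_1,\dots,\tau_n)$ induces an automorphism of $\Pi_f^\circ$ preserving $\Sigma_f$.
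\end{itemize}

The next lemma goes back to da Silva \cite{dS}. We include the proof because we will reuse its sign rule.

\begin{lem}\label{lem:daSilva}
In a positroid, a circuit disjoint from a cocircuit $S$ lies in a single gap of $S$.
\end{lem}

\begin{proof}
Take a nonnegative representing matrix and a basis $B$ of the hyperplane $[n]\setminus S$. The vector of the row space supported on $S$ has entries proportional to
\begin{equation}\label{eq:signs}
(-1)^{|B\cap[1,s)|}\Delta_{B\cup s}\qquad(s\in S),
\end{equation}
and these minors are positive. So for $s<s'$ in $S$ the parity of $|B\cap(s,s')|$ does not depend on $B$. Any two elements of the circuit can be exchanged between two choices of $B$. Hence both or neither lie in $(s,s')$.
\end{proof}

\subsection{Presentations and Wilson loop diagrams}

Let $\cS=(S_1,\dots,S_k)$ be a family of nonempty subsets of $[n]$, which we call \textbf{rows}. Its matrix $C(\cS)$ has an independent variable $x_{js}$ in position $(j,s)$ for $s\in S_j$, and zeros elsewhere. Write $v_j$ for its $j$th row, $M$ for its matroid, and $N(Y)$ for the set of rows meeting a set $Y$ of columns. A set of columns is independent exactly when it can be matched into the rows. By Hall's theorem a circuit $Z$ has $|N(Z)|=|Z|-1$, so its columns span the coordinate subspace $\C^{N(Z)}$.

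\begin{dfn}
The family $\cS$ is a \textbf{minimal presentation} if for each $i$ the rows other than $i$ can be matched into $H_i=[n]\setminus S_i$. It is \textbf{noncrossing} if, in addition, $S_j\setminus S_i$ lies in a single gap of $S_i$ for all $i\neq j$.
\end{dfn}

These agree with the notions in \cite{Mar}. Minimality says that $M$ has rank $k$ and each $H_i$ has rank $k-1$, so each $S_i$ is a cocircuit. By Hall's theorem it is equivalent to
\begin{equation}\label{eq:Hall}
\Big|\bigcup_{j\in T}S_j\Big|\geq |S_i|+|T|-1\qquad\text{whenever } i\in T\subseteq[k].
\end{equation}
Both properties pass to subfamilies.

For a minimal presentation, let $f$ and $I_b$ be those of the generic matrix $C(\cS)$. Let $R$ be the product of the distinct irreducible factors of $\prod_b\Delta_{I_b}$ in $\mathbb{Z}[x]$. Let $X=\prod_j\mathbb{P}(\C^{S_j})$ be the space of matrices up to row scaling, and let $\phi:X\dashrightarrow\Pi_f$ send a matrix to its row space.

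In a \textbf{Wilson loop diagram} $W$, edge $e$ joins the vertices $e$ and $e+1$. A propagator $p=(i,j)$ is a chord from edge $i$ to edge $j$, with support $S_p=\{i,i+1,j,j+1\}$. Following \cite{AFY}, we call $W$ \textbf{weakly admissible} if no two chords cross and any $m\geq1$ propagators are supported on at least $m+3$ vertices. Every admissible diagram has these properties. The supports then form a noncrossing minimal presentation, with matrix $C(W)$.

List the propagators ending on edge $e$ as $p_1,\dots,p_r$, starting nearest to vertex $e$. The integrand is $\Omega(W)=dx/R(W)$, where $dx$ is the wedge of all the $dx_{ps}$ and
\begin{equation}\label{eq:RW}
R(W)=\prod_{e:\ r\geq1} x_{p_1,e+1}\,x_{p_r,e}\prod_{t=1}^{r-1}\big(x_{p_t,e}\,x_{p_{t+1},e+1}-x_{p_{t+1},e}\,x_{p_t,e+1}\big).
\end{equation}

\section{Canonical forms from Grassmann necklaces}\label{sec:residue}

In this section $f$ is arbitrary. Let $\widetilde\Pi_f$ be the set of matrices with row space in $\Pi_f^\circ$. Lift $\omega_f$ to the top form
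\[
\widetilde\omega_f=\omega_f\wedge\frac{dg}{(\det g)^k}
\]
on $\widetilde\Pi_f$, where $g$ is any invertible $k\times k$ submatrix and $dg$ is the wedge of the differentials of its entries. Define $dC$ likewise from all $kn$ entries.

For $y\in I_b\setminus J_b$, let
\[
\zeta_{b,y}=\pm\Delta_{(I_b\setminus y)\cup f(b)}/\Delta_{I_b}
\]
be the coefficient of $c_y$ when $c_{f(b)}$ is expanded in the basis $I_b$. These functions vanish on $\widetilde\Pi_f$, and by (F1) their number is its codimension. So the left side below is well defined as a top form on the space of all matrices, at points of $\widetilde\Pi_f$.

\begin{thm}\label{thm:residue}
For every bounded affine permutation $f$, at every point of $\widetilde\Pi_f$,
\[
\widetilde\omega_f\wedge\bigwedge_{b=1}^n\ \bigwedge_{y\in I_b\setminus J_b}d\zeta_{b,y}=\pm\frac{dC}{\Delta_{I_1}\cdots\Delta_{I_n}}.
\]
\end{thm}

\begin{proof}
Put $\Xi_b=\Delta_{I_b}\bigwedge_y d\zeta_{b,y}$ and $\Xi=\bigwedge_b\Xi_b$. We must show $\widetilde\omega_f\wedge\Xi=\pm dC$.

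Consider the $\C^k$-valued one-form $\theta_b=\sum_yw_b(y)\,dc_y$. Differentiating the expansion of $c_{f(b)}$ shows that $d\zeta_{b,y}$ is the $c_y$-coordinate of $\theta_b$ in the basis $I_b$. This gives the following description:
\begin{equation}\label{eq:Xi}
\parbox{0.85\textwidth}{$\Xi_b$ is the wedge of the coordinates of $\theta_b$ in $\C^k/L_b$, normalized by the volume form $\det(c_{J_b},\,\cdot\,)$ on this quotient.}
\end{equation}
If $L_b=\C^k$, this means $\Xi_b=\pm\det c_{J_b}$.

In computing $\Xi$ we may replace $w_b$ by any relation on $[b,f(b)]$ with last coefficient $1$. Indeed, the difference is a combination of the $w_a$ for shorter intervals $[a,f(a)]$ inside $[b,f(b)]$. These have $L_a\subseteq L_b$, so the change in the list of one-forms is unitriangular.

Now suppose $f(i)>f(i+1)$. Take $C\in\widetilde\Pi_f$ and $t$ generic, let $C'$ be the matrix of (F3), and use primes for its data. For fixed $t$ the map $C\mapsto C'$ is linear of determinant $1$, and we use it to identify the ambient tangent spaces. We claim that
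\begin{equation}\label{eq:step}
\widetilde\omega_{f'}\wedge\Xi'=\pm\,\widetilde\omega_f\wedge\Xi .
\end{equation}

On an interval that does not begin at $i+1$, the passage from $c$ to $c'$ is unitriangular. It therefore preserves the span, the index set and wedge of the scanned basis, and the last coefficient of a relation. Hence for $b\neq i,i+1$ we may take $\theta_b'=\theta_b$ and $\Xi_b'=\Xi_b$.

Put $\beta=w_{i+1}(i+1)\neq0$. Since $f(i)>f(i+1)$, we have $c_i\notin L_{i+1}$. As $f'(i)=f(i+1)$, it follows that
\[
L_i'=\C c_i\oplus L_{i+1},\qquad J_i'=i\cup J_{i+1}.
\]
Rewritten in the primed columns, $w_{i+1}$ serves as $w_i'$, and its coefficient at $i$ is $-t\beta$. So $\theta_i'=\theta_{i+1}$. Choose a functional $\lambda$ with $\lambda(L_{i+1})=0$ and $\lambda(c_i)=1$, and put $\eta=\lambda(\theta_{i+1})$. By \eqref{eq:Xi},
\begin{equation}\label{eq:one}
\Xi_{i+1}=\pm\,\eta\wedge\Xi_i'.
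\end{equation}

Next, $f'(i+1)=f(i)$ gives $L_{i+1}'=L_i$ and $J_{i+1}'=(J_i\setminus i)\cup f(i+1)$. The relation $w_i'$ shows that $\bigwedge c'_{J'_{i+1}}=\pm t\beta\bigwedge c_{J_i}$. For $w'_{i+1}$ we may take $w_i+\alpha w_{i+1}$, with $\alpha$ chosen to cancel the coefficient of $c_i'$. Thus $\theta'_{i+1}=\theta_i+\alpha\theta_i'$. Since $L_i'\subseteq L_i$, the second summand contributes nothing after wedging with $\Xi_i'$, and
\begin{equation}\label{eq:two}
\Xi_i'\wedge\Xi_{i+1}'=\pm\,t\beta\;\Xi_i'\wedge\Xi_i .
\end{equation}

The tangent space of $\widetilde\Pi_{f'}$ is spanned by that of $\widetilde\Pi_f$ together with $\partial_t$, which moves $c_{i+1}$ in the direction $c_i$. The form $\eta$ vanishes on the former, and $\eta(\partial_t)=\beta$. So (F3) says $\widetilde\omega_{f'}=\pm\widetilde\omega_f\wedge\eta/(t\beta)$. With \eqref{eq:one} and \eqref{eq:two} this proves \eqref{eq:step}.

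Consequently the theorem holds for $f$ if and only if it holds for $f'$. Repeating this step takes any $f$ to the permutation $b\mapsto b+k$, so it is enough to check one $f$ for each $k$ and $n$. Take the stratum where $c_b=0$ for $b>k$. There $\widetilde\omega_f=dc_1\cdots dc_k/\Delta_{[k]}^k$, while $\Xi_b=\pm\Delta_{[k]}$ for $b\leq k$ and $\Xi_b=\pm dc_b$ for $b>k$. The product is $\pm dC$.
\end{proof}

\section{The canonical form of a minimal presentation}\label{sec:formula}

Let $\cS$ be a minimal presentation and $C=C(\cS)$. Put $N_b=N([b,f(b)])$. Let $B_j\subseteq H_j$ be the union of the bases obtained by scanning each gap of $S_j$ counterclockwise.

We first show that the relevant submatrices are square. The argument also recovers Marcott's results on dimension and positivity \cite{Mar}.

\begin{lem}\label{lem:square}
The matroid $M$ is a positroid if and only if, for each $j$, every circuit in $H_j$ lies in one gap of $S_j$. In particular noncrossing presentations give positroids. When $M$ is a positroid, the following hold.
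\begin{enumerate}
\item $L_b=\C^{N_b}$ for every $b$.
\item $B_j$ is a basis of $H_j$, and $H_j\setminus B_j=\{f(b)\mid j\notin N_b\}$.
\item The map $\phi:X\dashrightarrow\Pi_f$ is birational.
\end{enumerate}
\end{lem}

\begin{proof}
The condition on circuits is necessary by Lemma~\ref{lem:daSilva}. It holds for noncrossing presentations because the submatrix on $H_j$ is then block diagonal over the gaps. Assume now that it holds.

Part (1) is clear if $b$ is a loop or coloop. Otherwise the support $Z$ of $w_b$ is a circuit containing $b$ and $f(b)$, and it spans $\C^{N(Z)}$. For $j\in N_b\setminus N(Z)$, the circuit $Z$ lies in one gap of $S_j$, which forces $S_j\subseteq(b,f(b))$. These rows vanish on $Z$ and are linearly independent on $[b,f(b)]$. So the rows in $N_b$ are independent on $[b,f(b)]$, which is (1).

The condition makes $M|H_j$ the direct sum of its restrictions to the gaps. Also, $j\notin N_b$ means that $[b,f(b)]$ lies in a gap of $S_j$. This gives (2).

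By (F1), (1) and (2), the codimension of $\Pi_f$ is
\[
\sum_b(k-|N_b|)=\sum_j|H_j\setminus B_j|=\sum_j(n-|S_j|-k+1),
\]
so $\dim\Pi_f=\sum_j(|S_j|-1)=\dim X$. Since $H_j$ has rank $k-1$, the row space $V$ determines the line $\C v_j=V\cap\C^{S_j}$. So $\phi$ is generically injective, hence birational. In particular $M$ is the generic matroid of $\Pi_f$, and is a positroid.
\end{proof}

From now on $M$ is a positroid. Choose $s_j\in S_j$ and define the rational function $\rho$ by
\begin{equation}\label{eq:rho}
\rho\,dx=\phi^*\omega_f\wedge\bigwedge_{j=1}^k\dlog x_{j,s_j}.
\end{equation}
This is the canonical form, extended by the row scalings. It does not depend on the $s_j$, and $\rho$ is homogeneous of degree $-|S_j|$ in row $j$. Define the nonzero minors
\[
D_j=\det C_{[k]\setminus j,\;B_j},\qquad E_b=\det C_{N_b,\;J_b}.
\]
Each $E_b$ divides $\Delta_{I_b}$, as it is a diagonal block of a block triangular matrix.

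\begin{thm}\label{thm:formula}
For every minimal presentation of a positroid,
\[
\rho=\pm\frac{D_1\cdots D_k}{E_1\cdots E_n}.
\]
\end{thm}

\begin{proof}
We evaluate the identity $\widetilde\omega_f\wedge\Xi=\pm dC$ at a generic point of $C(\cS)$. For each $j$, take the tangent vectors which vanish outside row $j$ and whose $j$th row is one of the following, where $e_s$ denotes a unit vector:
\[
\text{(a) } e_s\ \ (s\in S_j),\qquad\text{(b) } v_i\ \ (i\neq j),\qquad\text{(c) } e_y\ \ (y\in H_j\setminus B_j).
\]
On these vectors $dC$ takes the value $\pm\prod_jD_j$.

The vectors of types (a) and (b) form a basis of the tangent space of $\widetilde\Pi_f$. Replace $e_{s_j}$ by $v_j$ in each row $j$, which multiplies the value of a top form by $\prod_jx_{j,s_j}$. The vectors $v_1,\dots,v_k$, placed in each row in turn, are the standard generators of the $GL_k$ action, and $dg/(\det g)^k$ is $\pm1$ on them. Comparing with \eqref{eq:rho}, we see that $\widetilde\omega_f$ takes the value $\pm\rho$ on the vectors of types (a) and (b).

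By \eqref{eq:Xi} and Lemma~\ref{lem:square}(1),
\[
\Xi_b=\pm E_b\bigwedge_{j\notin N_b}\sum_yw_b(y)\,dC_{jy}.
\]
For fixed $j$, these one-forms pair unitriangularly with the vectors of type (c), by Lemma~\ref{lem:square}(2). So $\Xi$ takes the value $\pm\prod_bE_b$ on those vectors, and $\rho\prod_bE_b=\pm\prod_jD_j$.
\end{proof}

To compare $\rho$ with $R$ we use a standard argument about logarithmic forms on tori. For an irreducible polynomial $F$, let $M_F$ be the matroid of $C$ at a generic point of $F=0$.

\begin{lem}\label{lem:poles}
All poles of $\rho$ are simple. If $F$ is a pole and $M_F$ has rank $k$, then $M_F$ is a positroid.
\end{lem}

\begin{proof}
By (F2) and \eqref{eq:rho}, $\rho\,dx=\pm\bigwedge_r\dlog u_r$, where the $u_r$ are the $t$'s and the $x_{j,s_j}$. After an invertible monomial change of the $u_r$ we may assume that $\ord_Fu_1=m\geq0$ and $\ord_Fu_r=0$ for $r>1$. The form then has at most a simple pole along $F$, with residue $\pm m\bigwedge_{r>1}\dlog u_r$.

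If this residue is nonzero, then $m>0$ and the $u_r$ with $r>1$ remain algebraically independent on $F=0$. Hence $\ord_FP=m\ord_{u_1}P$ for every Laurent polynomial $P$ in the $u_r$. The bases of $M_F$ therefore index those Laurent polynomials of (F2) having least order in $u_1$. These are the nonzero Pl\"ucker coordinates of the totally nonnegative point obtained by fixing $u_r>0$ for $r>1$ and letting $u_1\to0^+$.
\end{proof}

\begin{cor}\label{cor:degree}
The function $\rho R$ is a polynomial. Hence $\deg R\geq\sum_j|S_j|$, with equality if and only if $\rho=\pm1/R$.
\end{cor}

\begin{proof}
The poles of $\rho$ are simple and divide $\prod_bE_b$, so they divide $R$. The polynomial $\rho R$ has degree $\deg R-\sum_j|S_j|$. All the minors involved are primitive integer polynomials, so if it is constant then it is $\pm1$ by Gauss's lemma.
\end{proof}

\begin{eg}
The three crossing propagators $(2,5)$, $(3,6)$, $(1,4)$ on six vertices give a minimal presentation of the uniform matroid of rank $3$. The six necklace minors are distinct irreducible cubics, and
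\[
\rho=\pm\frac{(x_{21}x_{34}-x_{24}x_{31})(x_{12}x_{35}-x_{15}x_{32})(x_{13}x_{26}-x_{16}x_{23})}{R}.
\]
So a numerator can occur. For the rows $\{2,4,5\}$, $\{1,3,5\}$, $\{1,2,3\}$, the variable $x_{32}$ divides $D_2$ and $\Delta_{234}$, and no other $D_j$ or necklace minor. It is a factor of $R$ but not a pole.
\end{eg}

\section{Noncrossing presentations and their denominators}\label{sec:noncrossing}

Throughout this section $\cS$ is a noncrossing minimal presentation.

\subsection{Sides and chains}

For $i\ne j$ the sets $S_i\setminus S_j$ and $S_j\setminus S_i$ are nonempty, and each lies in a gap of the other row. Read counterclockwise, $S_i\cup S_j$ therefore consists of four consecutive runs
\begin{equation}\label{eq:runs}
S_i\setminus S_j,\qquad P,\qquad S_j\setminus S_i,\qquad Q,
\end{equation}
where $P\sqcup Q=S_i\cap S_j$. Write $i\succ_sj$ if $s\in P$, that is, if the first element of the symmetric difference after $s$ lies in $S_j$. This is a lexicographic order, so it totally orders the rows containing $s$.

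For $s\in S_j$, let $s_j^+\in(s,s+n]$ be the next element of $S_j$. We call $(s,s_j^+)$ a \textbf{side} of $j$. The following are immediate from \eqref{eq:runs} and the definitions.

\begin{itemize}
\item[(O1)] If $i\succ_sj$ then $s_j^+\leq s_i^+$. So the rows with a given side $(s,s')$ are consecutive in $\succ_s$. The orders $\succ_s$ and $\succ_{s'}$ agree on them.
\item[(O2)] If $j$ has side $(s,s')$ and $i\succ_{s'}j$, then $i$ has the same side or meets the gap $(s,s')$.
\item[(O3)] The rows meeting a gap $G$ of $S_i$ can all be matched into $G$.
\end{itemize}

\begin{dfn}
Whenever $j$ immediately follows $i$ in decreasing order among the rows with side $(s,s')$, \textbf{link} the matrix position $(i,s)$ to the position $(j,s')$. The connected components of the resulting graph on the nonzero positions are the \textbf{chains}.
\end{dfn}

Each position has at most one link forwards and one backwards. We will see that the positions in a chain $K$ have distinct rows and distinct columns. We write $\det K$ for the minor of $C$ on those rows and columns.

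\subsection{Factoring the necklace minors}

\begin{algorithm}\label{alg}
Fix a starting column $a$. For $s=a,a+1,\dots,a+n-1$ in turn, assign to $s$ the $\succ_s$-greatest row that contains $s$ and is still unassigned, if there is one. Write $\mu(j)$ for the column receiving row $j$.
\end{algorithm}

\begin{lem}\label{lem:greedy}
For each $c<a+n$, Algorithm~\ref{alg} gives a maximum matching of rows into $[a,c]$. In particular it assigns every row, and the image of $\mu$ is $I_a$.
\end{lem}

\begin{proof}
We induct on the length of the interval, for all subfamilies at once. It suffices to show that if $i$ is the greatest row containing $a$, then some maximum matching sends $i$ to $a$.

Start from any maximum matching. The required change is obvious unless it sends a row $j\neq i$ to $a$ and sends $i$ to some $y>a$. If $y\in S_j$, exchange the two. Otherwise, by \eqref{eq:runs}, the gap $G$ of $S_i$ containing $S_j\setminus S_i$ lies in $(a,y)$. Use (O3) to rematch all rows meeting $G$ into $G$. This disturbs no other row and frees the column $a$, so we may move $i$ there.
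\end{proof}

In the next two lemmas we fix $a$ and identify the columns with the linearly ordered set $[a,a+n)$.

\begin{lem}\label{lem:local}
The assignment $\mu$ has the following properties.
\begin{enumerate}
\item If $s<s'$ are consecutive elements of a row, then every row $h$ meeting $(s,s')$ has $\mu(h)<s'$.
\item If $i\succ_sj$ and $\mu(j)\leq s$, then $\mu(i)<s$.
\item If $(i,s)$ is linked to $(j,s')$, then $\mu(i)=s$ if and only if $\mu(j)=s'$. When these hold, $s<s'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Apply Lemma~\ref{lem:greedy}, starting at $s+1$, to the rows still unassigned at that point, and use (O3).

(2) Use the notation \eqref{eq:runs}, so that $s\in P$. If $\mu(j)\in P$, then $i$ is preferred to $j$ at $\mu(j)$, so $\mu(i)<\mu(j)$. Otherwise the gap of $S_j$ containing $S_i\setminus S_j$ lies between $\mu(j)$ and $s$, and (1) applies.

(3) If $s'<s$, then $s'$ is the least and $s$ the greatest element of both rows. Here $\mu(j)=s'$ is impossible because $i$ is preferred, and $\mu(i)=s$ is impossible by (2). So assume $s<s'$.

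Suppose $\mu(i)=s$. By (2), row $j$ is unassigned when we reach $s'$. By (O2), any row $h\succ_{s'}j$ either meets $(s,s')$, or has the side $(s,s')$ and satisfies $h\succeq_si$. It is assigned before $s'$ by (1) or (2) respectively. So $\mu(j)=s'$.

Conversely suppose $\mu(j)=s'$. Then $\mu(i)<s'$, so $\mu(i)\leq s$. If $\mu(i)<s$, then by (O1) and (2) every row $h\succ_sj$ is assigned before $s$. This would give $\mu(j)=s$. Hence $\mu(i)=s$.
\end{proof}

By part (3), the set of positions $(j,\mu(j))$ is a union of chains, each a path with increasing columns.

\begin{lem}\label{lem:blocks}
The irreducible factors of $\Delta_{I_a}$ are the minors $\det K$ of the chains $K$ contained in $\mu$.
\end{lem}

\begin{proof}
Draw an arrow from row $j$ to row $h$ when $\mu(j)\in S_h$. The strong components $T$ give the diagonal blocks $(T,\mu(T))$ of a block triangular form of $C_{I_a}$. Their determinants are irreducible by a theorem of Frobenius \cite[Section 9.2]{BR}. A link gives arrows in both directions, so each chain lies in one block. We must show that a block $(T,J)$ is a single chain.

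Call $Y\subseteq J$ \emph{closed} if every row of $T$ meeting $Y$ is assigned into $Y$. By strong connectivity, the only closed sets are $\emptyset$ and $J$.

Let $K$ be the chain $(j_1,s_1),\dots,(j_m,s_m)$ with $s_1=\min J$, and suppose it is not the whole block. Since $J\setminus\{s_1,\dots,s_m\}$ is not closed, some row $j=j_t$ contains an element $z_0$ of this set. We have $z_0>s_t$. Otherwise $j$ would meet a gap $(s_u,s_{u+1})$ with $u<t$, contrary to Lemma~\ref{lem:local}(1). Let $z\leq z_0$ be the first element of $S_j$ after $s_t$ which is not a column of $K$.

We claim that every row $h$ meeting $[s_1,z)$ has $\mu(h)<z$. Then $J\cap[s_1,z)$ is closed, contains $s_1$ and omits $z_0$, which is a contradiction.

Suppose instead that $\mu(h)\geq z$. Let $y$ be the last element of $S_h$ in $[s_1,z)$, so $y_h^+\geq z$. By Lemma~\ref{lem:local}(1), $y$ lies neither in a gap $(s_u,s_{u+1})$ with $u<t$, nor in a gap of $S_j$ between $s_t$ and $z$. Hence $y=s_u$ for some $u$, and either $u<t$, or $u\geq t$ and $y\in S_j$. Since $h$ was available at $y$, we have $j_u\succ_yh$, and (O1) gives
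\[
z\leq y_h^+\leq y_{j_u}^+ .
\]
If $u<t$, the right side is $s_{u+1}\leq s_t<z$, which is absurd. So $u\geq t$ and $y\in S_j$. Lemma~\ref{lem:local}(2) gives $j\succeq_yj_u$, and hence $y_{j_u}^+\leq y_j^+\leq z$. Thus $j_u\succ_yh$ both have the side $(y,z)$. It follows that $(j_u,y)$ is linked to a position in column $z$, contrary to the choice of $z$.
\end{proof}

The denominator can now be read off from the chains.

\begin{thm}\label{thm:chains}
For every noncrossing minimal presentation,
\[
R=\pm\prod_{\text{chains }K}\det K\qquad\text{and}\qquad\rho=\pm\frac1R .
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:blocks}, every factor of $R$ is $\det K$ for a chain that occurs for some starting column. The chains partition the $\sum_j|S_j|$ nonzero positions, and $\deg\det K=|K|$. So $\deg R\leq\sum_j|S_j|$. Corollary~\ref{cor:degree} forces equality. Hence every chain occurs and $\rho=\pm1/R$.
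\end{proof}

\begin{eg}
For the rows $\{1,2,3\}$, $\{2,3,4\}$, $\{3,4,5\}$, the only chain with more than one position is $(1,2),(2,3),(3,4)$. Hence $R=\pm x_{11}x_{13}x_{22}x_{24}x_{33}x_{35}\,\Delta_{234}$, whose last factor is an irreducible cubic. Factors of degree greater than two do not occur for Wilson loop diagrams.
\end{eg}

\begin{cor}\label{cor:WLD}
For every weakly admissible Wilson loop diagram $W$ we have $R=\pm R(W)$, and
\[
\Omega(W)=\pm\,\phi^*\omega_f\wedge\bigwedge_p\dlog x_{p,s_p}.
\]
In particular, diagrams with the same positroid define the same form on the Grassmannian, up to sign.
\end{cor}

\begin{proof}
The sides of $p=(i,j)$ are the edges $i$ and $j$, together with $(i+1,j)$ and $(j+1,i)$. Either of the last two determines $p$. If one of them happens to be an edge, then no propagator ends on it, since such a propagator would cross $p$ or join adjacent edges. So the only shared sides are edges carrying ends, and on edge $e$ the order is $p_1\succ\dots\succ p_r$.

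No propagator joins adjacent edges, so the chains are the pairs $(p_t,e),(p_{t+1},e+1)$ and the single positions $(p_1,e+1)$ and $(p_r,e)$. Their determinants are the factors in \eqref{eq:RW}. Now apply Theorem~\ref{thm:chains}.
\end{proof}

\section{The exact range of the denominator formula}\label{sec:converse}

The converse of Theorem~\ref{thm:chains} needs one adjustment. The edges of any tree on $[n]$, crossing or not, present the uniform matroid of rank $n-1$. All maximal minors are then monomials, and $\rho=\pm1/R$. We now show that two-element rows are the only source of exceptions.

\begin{dfn}
If $S_i=\{s,s'\}$ and $s\in S_j$ with $j\ne i$, a \textbf{slide} replaces $s$ by $s'$ in $S_j$.
\end{dfn}

By \eqref{eq:Hall}, the two-element rows form a forest on $[n]$. Call the vertex sets of its components, including isolated vertices, \textbf{classes}. Again by \eqref{eq:Hall}, a row not contained in a class meets it at most once, and one-element rows are disjoint from all other rows. Any two elements of a class form a cocircuit, so a circuit meeting a class contains it.

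A slide is the row operation $v_j\mapsto v_j-(x_{js}/x_{is})v_i$, with new entry $-x_{js}x_{is'}/x_{is}$. It preserves all maximal minors, and hence $M$. It preserves minimality, because exchanging $s$ and $s'$ is an automorphism of $M$. Call a signed Laurent monomial in the entries of the two-element rows a \textbf{unit}. A slide is an isomorphism on the open sets where these entries are nonzero, and its Jacobian is a unit. It therefore changes $\rho$ and $R$ only by units. In particular, \emph{whether $\rho R$ is a unit is unaffected by slides}.

\begin{lem}\label{lem:classes}
Let $\cS$ be a minimal presentation of a positroid.
\begin{enumerate}
\item If two columns lie in different classes and neither is a one-element row, then some basis avoids both.
\item If $A$ is a class and $S_j\not\subseteq A$, then $S_j\setminus A$ lies in one gap of $A$.
\end{enumerate}
\end{lem}

\begin{proof}
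(1) We check Hall's condition after deleting the two columns. A set $T$ of rows containing a row of size at least three covers at least $|T|+2$ columns, by \eqref{eq:Hall}. Any other $T$ consists of one-element rows and a forest, and each tree of the forest loses at most one vertex.

(2) We may assume $|A|\geq2$ and $|S_j|\geq2$. By (1), each $y\in S_j\setminus A$ lies in a circuit $Z_y$ that omits an element of $A$, and so avoids $A$. The span of $Z_y$ contains the $j$th unit vector of $\C^k$. Suppose $y,y'\in S_j\setminus A$ are separated by $a,a'\in A$. By Lemma~\ref{lem:daSilva}, $Z_y$ and $Z_{y'}$ lie in different gaps of the cocircuit $\{a,a'\}$. Their spans meet, so some circuit in $Z_y\cup Z_{y'}$ meets both gaps. This contradicts Lemma~\ref{lem:daSilva}.
\end{proof}

\begin{thm}\label{thm:classification}
Let $\cS$ be a minimal presentation of a positroid. Then $\rho=\pm1/R$ if and only if
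\begin{enumerate}
\item[(i)] $\cS$ can be made noncrossing by slides, and
\item[(ii)] $R$ has degree two in the variables of each two-element row.
\end{enumerate}
In particular, if no row has exactly two elements, then $\rho=\pm1/R$ if and only if $\cS$ is noncrossing.
\end{thm}

\begin{proof}
If (i) holds, then $\rho R$ is a unit by Theorem~\ref{thm:chains}. It is also a polynomial, and by (ii) it has degree zero in each two-element row. So it is $\pm1$.

Conversely suppose $\rho=\pm1/R$. Then (ii) holds by homogeneity. To prove (i), we first slide $\cS$ into a normal form.

Let $A=\{a_1<\dots<a_m\}$ be a class with $m\geq2$. Slides are reversible and turn any tree on $A$ into a star at $a_1$. So we may make the rows inside $A$ equal to $\{a_1,a_2\},\dots,\{a_{m-1},a_m\}$. If a larger row meets $A$, slide it to meet $A$ at the beginning of the gap given by Lemma~\ref{lem:classes}(2). Every row not inside $A$ now lies in one of the cyclic arcs $[a_u,a_{u+1})$. Each other class lies in one gap of $A$, so we can do this for all classes independently.

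In the resulting presentation $\rho R$ is a unit. We show that $S_j\setminus S_i$ lies in one gap of $S_i$ for all $i\neq j$.

\textbf{Case 1}: $|S_i|\leq2$, or $|S_j|\leq2$, or some class meets both $S_i$ and $S_j\setminus S_i$. One-element rows are trivial, and the claim for two-element rows is immediate from the normal form. In the remaining situation $i$ and $j$ are larger rows meeting one class at different elements, so they lie in disjoint arcs.

\textbf{Case 2}: Otherwise, fix a matching of the rows other than $i$ onto $B_i$, and let $y$ be the column of row $j$. Take $s\in S_j\setminus S_i$ with $s\neq y$. We show that $s$ and $y$ lie in the same gap of $S_i$.

The class $A$ of $s$ avoids $S_i$ and $y$, and it lies in one gap of $S_i$. The rows inside $A$ are matched to all of $A$ except one element $s'$. It suffices to show that $s'$ and $y$ share a gap. Note that we can rematch row $j$ to $s$, and the rows inside $A$ to $A\setminus s$. This uses $s'$ in place of $y$.

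If $s'\notin B_i$, it follows that $(B_i\setminus y)\cup s'$ is a basis of $H_i$. So a circuit in $H_i$ contains $s'$ and $y$, and Lemma~\ref{lem:daSilva} applies.

Otherwise $s'$ is matched to a row $h\neq j$, which has at least three elements. The original and the modified matchings show that the cofactors of $D_i$ at $(h,s')$ and $(h,y)$ are both nonzero. Let $F$ be the unique irreducible factor of $D_i$ involving row $h$. It involves $x_{hs'}$ and is not a unit. Since $\rho R$ is a unit, Theorem~\ref{thm:formula} shows that $F$ divides some $E_b$. So $F$ divides $R$, and is a pole of $\rho$.

For each $q\in S_i$, Lemma~\ref{lem:classes}(1) gives a basis $I$ avoiding $q$ and $s'$, and $F\nmid\Delta_I$. So $M_F$ has rank $k$ and has no coloop in $S_i$. By Lemma~\ref{lem:poles} it is a positroid.

Work at a generic point of $F=0$, with row space $V$. The cofactors of $D_i$ along row $h$ do not involve row $h$, so the nonzero ones remain nonzero. They span the kernel of the submatrix defining $D_i$. Their support is therefore a circuit of $M_F$ inside $H_i$ which contains $s'$ and $y$. By Lemma~\ref{lem:daSilva}, it remains to show that any two elements $q,q'\in S_i$ lie in a common cocircuit of $M_F$ contained in $S_i$.

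The set $H_i$ has rank at least $k-2$ in $M_F$, so $V\cap\C^{S_i}$ has dimension one or two. The row $v_i$ is generic and independent of the other rows, since $F$ does not involve it. In dimension one, $S_i$ itself is the required cocircuit.

In dimension two, $V\cap\C^{S_i}$ is spanned by $v_i$ and a combination $v'$ of the other rows. As $S_i$ contains no coloop, $v'$ has at least two nonzero entries. By genericity the nonzero ratios $v'(r)/v_i(r)$, for $r\in S_i$, are distinct. Since $|S_i|\geq3$, the ratios take at least three values. Choose such a value $\gamma$ that is not taken at $q$ or $q'$. The support of $v'-\gamma v_i$ is then a cocircuit containing $q$ and $q'$.
\end{proof}

\begin{cor}
A transversal positroid has a minimal presentation with $\rho=\pm1/R$ if and only if it has a noncrossing minimal presentation. In particular, for the positroids of Machacek and Nasr \cite{MN} which have none, the formula fails in every minimal presentation.
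\end{cor}

\section{Wilson loop cells and their boundaries}\label{sec:cells}

\subsection{Parametrizing the whole cell}

Let $X^\circ\subseteq X$ be the open set where $R\neq0$.

\begin{thm}\label{thm:cell}
For a noncrossing minimal presentation, $\phi:X^\circ\to\Pi_f^\circ$ is an open immersion. It maps one connected component of $X^\circ(\R)$ diffeomorphically onto $\Sigma_f$.
\end{thm}

\begin{proof}
For every $V\in\Pi_f$, each $V\cap\C^{S_j}$ is nonzero. Let $U\subseteq\Pi_f^\circ$ be the open set on which these intersections are lines that span $V$. Taking the lines gives a morphism $U\to X^\circ$. By Theorems~\ref{thm:formula} and~\ref{thm:chains} every factor of $D_j$ divides $R$, so $D_j\ne0$ on $X^\circ$. Hence $\phi$ maps $X^\circ$ into $U$, and the two maps are inverse.

The cell $\Sigma_f$ is connected, and it is open and closed in $\Pi_f^\circ(\R)$. So it remains to prove $\Sigma_f\subseteq U$. A point $V\in\Sigma_f$ has matroid $M$, so each $V\cap\C^{S_j}$ is a line. We show that these lines span $V$ by induction on $k$, the case $k=1$ being trivial. Changing the signs of columns does not affect this claim.

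Suppose that some $S_j$ has two gaps that are met by rows. Since $M|H_j$ is a direct sum over the gaps $G$, the space $V$ is the sum of the spaces $V^G=V\cap\C^{S_j\cup G}$. The matroid of $V^G$ is the contraction $M/(H_j\setminus G)$. Computing this contraction in the generic matrix shows that it is presented by the rows $j\cup N(G)$, a proper subfamily. Contraction preserves nonnegativity up to the signs of columns. So by induction each $V^G$ is spanned by the lines of its rows.

Otherwise, after deleting zero columns, every $S_j$ is a cyclic interval. Let $b_j$ be its last element. Then $I_{b_j}\setminus b_j$ is a basis of $H_j$, so the functional $\tau_{b_j}$ of (F4) gives the line $V\cap\C^{S_j}$. The lines span exactly when $\det(\tau_{b_1},\dots,\tau_{b_k})\neq0$. This is a Pl\"ucker coordinate of the twist, and it is nonzero on $U$. So $\{b_1,\dots,b_k\}$ is a basis of $M$. Since the twist of $V$ lies in $\Sigma_f$, the determinant is nonzero at $V$.
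\end{proof}

Now let $W$ be a weakly admissible diagram. The edges beneath an innermost propagator carry no ends, so we may number the vertices so that edge $n$ carries none. For $p=(i,j)$ with $i<j$, let $\kappa(p)$ be the number of other propagators with both ends on edges in $[i,j]$.

\begin{thm}\label{thm:chamber}
Every point of the positroid cell of $W$ is the row space of exactly one matrix $C(W)$ with rows
\[
(x_{p,i},\,x_{p,i+1},\,x_{p,j},\,x_{p,j+1})=\big(1,\ m_{p,i},\ (-1)^{\kappa(p)}y_p,\ (-1)^{\kappa(p)}y_p\,m_{p,j}\big),
\]
where all $y_p>0$ and $0<m_{p_1,e}<\dots<m_{p_r,e}$ on each edge $e$. Conversely, the row space of every such matrix lies in the cell.
\end{thm}

\begin{proof}
On the component $\phi^{-1}(\Sigma_f)$, each row has full support, with signs given by \eqref{eq:signs}. A basis of $H_p$ has $\kappa(p)$ elements between $i+1$ and $j$. So the rows have the stated shape, with positive $y$'s and $m$'s.

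Consecutive slopes $m_{p_t,e}$ on an edge are distinct because $R(W)\ne0$. If they do not increase, let $t<r$ be least with $m_{p_t,e}>m_{p_{t+1},e}$. Move $x_{p_t,e}$ to zero, keeping the other entries fixed. By \eqref{eq:RW} this path stays in $X^\circ(\R)$, and so in the component. But it ends at a matrix with a vanishing entry, which is a contradiction.

Thus the component lies in the stated region. That region is connected and contained in $X^\circ(\R)$, so the two are equal.
\end{proof}

\subsection{Boundaries missed by the denominator}

Let $\cK_W$ be the set of matrices obtained from those in Theorem~\ref{thm:chamber} by positive row scalings. It is connected, so there is one sign that all nonzero maximal minors have on $\cK_W$, and hence on its closure.

\begin{lem}\label{lem:limit}
Suppose that $C\in\overline{\cK_W}$ has no zero row, and that its row space contains no nonzero vector supported on an edge $\{e,e+1\}$. Then $C$ has rank $k$.
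\end{lem}

\begin{proof}
We induct on $k$. Choose a propagator $p$ that is not counted by any $\kappa(q)$, that is, an outermost one. Deleting its row gives a matrix in $\overline{\cK_{W\setminus p}}$, so the other rows are independent by induction.

Write $v_p=v'+v''$, with the summands supported on the two ends of $p$. Scaling either summand by a positive number preserves $\cK_W$. So replacing $v_p$ by $v'$ or by $v''$ gives two matrices in $\overline{\cK_W}$. Their maximal minors all have the same weak sign, and they add up to those of $C$. If $C$ had rank less than $k$, they would all vanish. Then $v'$ and $v''$ would lie in the span of the other rows. One of them is nonzero, contrary to the hypothesis.
\end{proof}

Say that a codimension one boundary $\Pi_g$ of $\Pi_f$ is \textbf{detected} if it is the closure of $\phi(\{F=0\})$ for some irreducible factor $F$ of $R(W)$.

\begin{thm}\label{thm:facets}
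Let $W$ be weakly admissible. A codimension one boundary $\Pi_g$ is detected if and only if $g(b)\leq b+n-2$ for all $b$. Equivalently, it is missed if and only if its positroid has a cocircuit consisting of one vertex or of two adjacent vertices. At most $2n$ boundaries are missed.
\end{thm}

\begin{proof}
By the definition of $g$, the inequalities say that the complement of every edge has rank $k$. This is the stated condition on cocircuits.

By Hall's theorem, any three columns of $C(W)$ are avoided by some basis. Given a factor $F$ and an edge, choose a basis $I$ avoiding that edge and one column involved in $F$. Then $F\nmid\Delta_I$. So every detected boundary satisfies the inequalities.

Conversely, suppose $g$ satisfies them, and let $V\in\Sigma_g$. Then $V$ contains no nonzero vector supported on an edge. By (F1) and Theorem~\ref{thm:chamber}, $V$ is a limit of row spaces of matrices in $\cK_W$. Scale their rows to unit length and pass to a convergent subsequence, with limit $C$. The rows of $C$ lie in $V$, so by Lemma~\ref{lem:limit} they span $V$. Since $V\notin\Pi_f^\circ$, the polynomial $R(W)$ vanishes at $C$.

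As $\Sigma_g$ is Zariski dense in $\Pi_g$, it follows that $\Pi_g$ lies in the closure of $\phi(\{F=0\})$ for some factor $F$. That closure is a proper irreducible subvariety of $\Pi_f$, so it equals $\Pi_g$.

Finally, $f(b)\leq b+n-2$ for all $b$, while a missed boundary has $g(b)\in\{b+n-1,b+n\}$ for some $b\in[n]$. Since $g$ differs from $f$ by an affine transposition, this one value determines $g$.
\end{proof}

Both kinds of missed boundary occur. For the propagators $(1,3),(1,5)$ on six vertices, columns $3,4,5,6$ become parallel on a codimension one boundary, and $\{1,2\}$ is a cocircuit there. For $(1,3),(4,6)$ on seven vertices, all columns but $4$ become parallel on a codimension one boundary, and $4$ is a coloop there.

Theorem~\ref{thm:facets} completes the description of missed boundaries begun in \cite{AM}. It concerns codimension one only, and the question in \cite{ADY} of generating all lower-dimensional boundaries by diagrammatic moves is not addressed here.

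\end{document}
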